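\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,eucal}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\OG}{OG}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{{\mathbf D^{\mathrm{b}}}}

\title{Tensor powers and the derived category of the spinor 15-fold}
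\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benedetti, Faenzi and Smirnov that the spinor
15-fold $\OG_+(6,12)$ has a full Lefschetz exceptional collection of 32 homogeneous
bundles, whose residual category is generated by two completely orthogonal objects.
Fullness comes from one induction on the tensor powers of the tautological bundle.
The argument needs no restriction to subvarieties, no theorem on cup products and no
computation in the Clifford algebra.
\end{abstract}

\maketitle

\section{Introduction}

According to a long-standing conjecture, every complex rational homogeneous variety
$\rG/\rP$ carries a full exceptional collection of homogeneous vector bundles.
The first cases, namely flag varieties of type $A$ and quadrics, go back to \cite{Be,Ka}.
For the classical groups, Kuznetsov and Polishchuk \cite{KP} found collections of the
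expected length. These are now known to be full in type $C$, see \cite{Fo19,GN}, and on
the spinor 10-fold, see \cite{MR}. Samokhin and van der Kallen \cite{SvdK} construct full
exceptional collections of complexes on every $\rG/\rP$.

Homological projective duality \cite{Ku07} calls for collections of a special shape,
the Lefschetz collections, which consist of successive twists of a decreasing chain of
blocks. The orthogonal to the twists of the smallest block is the residual category, and
Kuznetsov and Smirnov \cite{KS20,KS21} predict its structure from quantum cohomology.

This paper deals with the spinor 15-fold $X=\OG_+(6,12)$, for which the prediction was
confirmed by Benedetti, Faenzi and Smirnov \cite{BFS}. Let $U$ be the tautological bundle
of rank $6$ on $X$ and put $E=U^\vee$. The bundles $E$, $\wedge^2E$ and $\Sigma^{2,1}E$
are irreducible, of highest weights $\omega_1$, $\omega_2$ and $\omega_1+\omega_2$.
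We give a new proof of the main result of \cite{BFS}, which reads as follows.

\begin{maintheorem}[{\cite[Theorem 1]{BFS}}]\label{main}
Up to isomorphism, there are unique $\Spin_{12}$-homogeneous exceptional bundles $P$ and
$Q$ on $X$ which are extensions
\begin{equation}\label{PQ}
0\to\cO_X\to P\to\wedge^2E\to0,\qquad 0\to E\to Q\to\Sigma^{2,1}E\to0.
\end{equation}
The blocks $\cA=(\cO_X,E,P,Q)$ and $\cB=(\cO_X,E,P)$ give a full Lefschetz exceptional
collection:
\[
\Db(X)=\langle\cA,\cA(1),\cB(2),\ldots,\cB(9)\rangle.
\]
Furthermore $Q'=\rL_{\langle\cB\rangle}(Q)[-2]$ is a homogeneous exceptional bundle, and
$Q'(1)$ is completely orthogonal to $Q$.
\end{maintheorem}

The shift $[-2]$ appears because we define left mutations as cones of evaluation maps,
whereas in \cite{BFS} they are written as kernels. We do not discuss the numerical
results of \cite{BFS} on $\rE_7/\rP_7$.

To our knowledge, the proof in \cite{BFS} is the only one available so far. It has three
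parts, and we replace each of them by a shorter argument.

\begin{enumerate}[label=\roman*)]
\item Exceptionality is obtained there from a theorem of Dimitrov and Roth \cite{DR} on
cup products, which makes certain non-trivial representations cancel. We trade $E$ for
$U[1]$ in the second argument of $\Ext$. Then only trivial representations occur, and it
is enough to look at parities and degrees.

\item The statement on $Q'$ rests there on a five-term exact complex, established by
computing in the Clifford algebra, and on further cup products. We write down a quotient
bundle $R$ and recognise it as $Q'$ from its orthogonality properties.

\item Fullness is proved there by restricting to spinor 10-folds, and from these to
quadrics, after generating a long list of bundles one by one. We stay on $X$ and show by
induction on $k$ that the collection generates $E^{\otimes k}(t)$ for all $k\ge0$ and
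$2\le t\le7$. It then generates all high powers of $\cO_X(1)$.
\end{enumerate}

Our tools are the Borel--Bott--Weil theorem, the Pieri and Littlewood--Richardson rules,
the tautological sequence and the filtrations of the two half-spin representations.
Some ideas are borrowed. The use of Koszul complexes and of these filtrations to generate
objects comes from \cite{Ku08,BFS}. In particular Lemma \ref{start}, which starts our
induction, is essentially in \cite[Section 5]{BFS}, and the sequence \eqref{defR} is the
left end of the complex of \cite[Section 4]{BFS}. Both are proved here. Reducing
exceptionality to equivariant morphisms is in the spirit of \cite{KP}. Deducing fullness
from the powers of an ample line bundle is a standard device, see for instance
\cite{Fo24,GN}.

Section \ref{section:collection} introduces the collection and shows that it is
exceptional. Section \ref{section:mutation} identifies $Q'$ and gives complete
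orthogonality. The induction on tensor powers occupies Section \ref{section:powers}, and
fullness is deduced in Section \ref{section:fullness}.

\section{The Lefschetz collection}\label{section:collection}

After recalling some standard exact sequences on $X$, we carry out the cohomology
computations needed in the paper. We then construct $P$ and $Q$ and prove exceptionality.

\subsection{Homogeneous bundles and tensor powers}

Let $V=\bC^{12}$ with a non-degenerate quadratic form and let $\rG=\Spin(V)$. The variety
$X$ is one of the two families of maximal isotropic subspaces of $V$. We write $\cO$ for
$\cO_X$ and $\cO(1)$ for the ample generator of the Picard group. One has
$\omega_X\simeq\cO(-10)$ and $\det E\simeq\cO(2)$, so that
$\wedge^jE\simeq\wedge^{6-j}U(2)$.

Angle brackets denote the smallest full triangulated subcategory which is closed under
direct summands and contains the given objects. For an exceptional collection this is the
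usual triangulated hull, since the latter is admissible. We refer to \cite{Bon} for this
fact and for the basic properties of mutations.

The tautological sequence
\begin{equation}\label{taut}
0\to U\to V\otimes\cO\to E\to0
\end{equation}
gives for each $k\ge1$ an exact Koszul complex
\begin{equation}\label{koszul}
0\to\wedge^kU\to\wedge^kV\otimes\cO\to\wedge^{k-1}V\otimes E\to\cdots\to
V\otimes S^{k-1}E\to S^kE\to0.
\end{equation}

Let $\Delta_\pm$ be the half-spin representations, labelled so that the line of spinors
annihilated by $U$ is $\cO(-1)\subset\Delta_+\otimes\cO$. Multiplying this line by at
most $j$ vectors of $V$, for $j=0,\ldots,6$, defines an equivariant filtration of
$(\Delta_+\oplus\Delta_-)\otimes\cO$ with factors $\wedge^jE(-1)$, see
\cite[Proposition 6.3]{Ku08}. Listing the factors from subbundle to quotient, we get
\begin{align}
\label{even}\Delta_+\otimes\cO(1)&=
[\,\cO,\ \ \wedge^2E,\ \ \wedge^4E\simeq\wedge^2U(2),\ \ \wedge^6E\simeq\cO(2)\,],\\
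\label{odd}\Delta_-\otimes\cO(1)&=
[\,E,\ \ \wedge^3E\simeq\wedge^3U(2),\ \ \wedge^5E\simeq U(2)\,].
\end{align}

The bundle $E^{\otimes k}$ is a direct sum of Schur powers $\Sigma^\lambda E$, where
$\lambda$ runs over the partitions of $k$. By Pieri's rule, for partitions $\mu$ and
$\lambda$,
\begin{equation}\label{pieri}
\mu\subset\lambda\quad\Longrightarrow\quad
\Sigma^\lambda E\ \text{ is a direct summand of }\
\Sigma^\mu E\otimes E^{\otimes(|\lambda|-|\mu|)}.
\end{equation}
We keep track of tensor degree by means of the subcategories
\[
\cT_k=\langle\cO,E,E^{\otimes2},\ldots,E^{\otimes k}\rangle
=\langle\cO,U,U^{\otimes2},\ldots,U^{\otimes k}\rangle.
\]
The two descriptions agree by \eqref{taut}. Thus $\cT_k$ is stable under duality, and
$\cT_j\otimes\cT_k\subset\cT_{j+k}$. The inner terms of \eqref{koszul} belong to
$\cT_{k-1}$. Applying the connecting map $E\to U[1]$ of \eqref{taut} to one factor at a
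time, we obtain an equivariant morphism
\begin{equation}\label{trade}
E^{\otimes k}\to U^{\otimes k}[k]\qquad\text{whose cone lies in }\cT_{k-1}.
\end{equation}

\subsection{Two applications of Borel--Bott--Weil}

For a non-increasing sequence $\lambda\in\mathbb Z^6$, set
\[
a=(a_1,\ldots,a_6)=\lambda+(5,4,3,2,1,0).
\]
We call the fifteen numbers $a_i+a_j$ with $i<j$ the \emph{sums} of $a$.
On $X$, the Borel--Bott--Weil theorem \cite{Bott} says the following.

\emph{If $t$ is a sum of $a$, then $\Sigma^\lambda E(-t)$ is acyclic. Otherwise its
cohomology is an irreducible $\rG$-module, placed in degree equal to the number of sums
smaller than $t$. This module is trivial when the numbers $|a_i-t/2|$ are
$0,1,\ldots,5$ in some order.}

The first application is a classical computation.

\begin{lemma}\label{untwisted}
Let $\mu$ be a partition with $\mu_1\le5$. Either $\Sigma^\mu U$ is acyclic, or $|\mu|$ is
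even and $H^\bullet(\Sigma^\mu U)=\bC[-|\mu|/2]$. For $|\mu|\le4$, the second case occurs
exactly for $\mu=\emptyset$, $(1,1)$ and $(2,1,1)$.
\end{lemma}

\begin{proof}
Here $\lambda=(-\mu_6,\ldots,-\mu_1)$ and $t=0$, so the $a_i$ are distinct integers in
$[-5,5]$. No sum vanishes if and only if the $|a_i|$ are $0,\ldots,5$ in some order.
In that case let $N$ be the set of $n>0$ such that $-n$ is an entry of $a$. Then
$|\mu|=15-\sum a_i=2\sum_{n\in N}n$. A sum is negative exactly when its term of larger
absolute value is negative, so there are $\sum_{n\in N}n=|\mu|/2$ negative sums.
The three listed partitions correspond to $N=\emptyset$, $\{1\}$ and $\{2\}$.
\end{proof}

\begin{lemma}\label{twisted}
The following hold.
\begin{enumerate}[label=\roman*)]
\item\label{tw1} Let $j\in[0,2]$ and $\nu\in\{\emptyset,(1),(1,1),(2,1)\}$. Then
$\wedge^jU\otimes\Sigma^\nu E(-t)$ is acyclic for $t\in[1,9]$.
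\item\label{tw2} The cohomology of $\Sigma^{2,1}U\otimes\Sigma^{2,1}E(-t)$ is $0$ for
$t=1$ and $\bC[-3]$ for $t=2$.
\item\label{tw3} Every object of $\cT_3(-1)$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{tw1} The summands $\Sigma^\lambda E$ of $\wedge^jU\otimes\Sigma^\nu E$ arise by
lowering $j$ distinct entries of $\nu\in\mathbb Z^6$ by one. Hence
$a=(a_1,a_2,3,2,a_5,a_6)$ with
\[
(a_1,a_2)\in\{(5,4),(6,4),(6,5),(7,4),(7,5)\},\qquad
(a_5,a_6)\in\{(1,0),(1,-1),(0,-1)\}.
\]
Since $\nu\ne(2)$, the pair $(7,4)$ occurs only with $a_5=1$. The last four entries of $a$
always give the sums $1,2,3,5$. The first four give $7$ and $9$. They also give $8$,
except for the pair $(7,4)$, where $8=7+1$. If $a_5=1$, then $4=3+1$, and $6$ is $4+2$ or
$5+1$. If $(a_5,a_6)=(0,-1)$, then $4$ is $4+0$ or $5-1$, and $6$ is $4+2$, $6+0$ or
$7-1$. So every $t\in[1,9]$ is a sum.

\ref{tw2} By the Littlewood--Richardson rule, all summands of
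$\Sigma^{2,1}U\otimes\Sigma^{2,1}E$ have $\lambda_3=\lambda_4=0$. If $\lambda_6\ge-1$, the
last four entries of $a$ are as above and give the sums $1$ and $2$. There are three other
summands, each of multiplicity one, with
\[
a=(7,5,3,2,0,-2),\qquad(7,4,3,2,1,-2),\qquad(6,5,3,2,1,-2).
\]
All three have the sum $1$, and the first two have the sum $2$. The third does not have
the sum $2$, and three of its sums are smaller. Subtracting $1$ from its entries gives
$(5,4,2,1,0,-3)$, so it contributes $\bC[-3]$ for $t=2$.

\ref{tw3} For a partition $\lambda$ with $|\lambda|\le3$ we have $a_5+a_6=1$.
\end{proof}

\subsection{The bundles $P$ and $Q$}

Let $P\subset\Delta_+\otimes\cO(1)$ be the second step of the filtration \eqref{even}.
Let $Q$ be the preimage of $\Sigma^{2,1}E$ under the projection
\[
P\otimes E\to\wedge^2E\otimes E=\Sigma^{2,1}E\oplus\wedge^3E.
\]
These are homogeneous bundles fitting into \eqref{PQ}. By construction,
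\begin{equation}\label{inclusions}
Q\subset P\otimes E\subset\Delta_+\otimes E(1),\qquad(P\otimes E)/Q\simeq\wedge^3E.
\end{equation}

\begin{lemma}\label{extensions}
The bundles $\cO$ and $E$ are exceptional. Up to isomorphism, $P$ and $Q$ are the only
non-split extensions of the form \eqref{PQ}. They satisfy
$\Ext^\bullet(P,\cO)=\Ext^\bullet(Q,E)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{untwisted} the bundles $U$ and $\Sigma^{2,1}U$ are acyclic. Tensoring
\eqref{taut} with them and using the same lemma, we find
\begin{align*}
\Ext^\bullet(\cO,\cO)&=\bC,&
\Ext^\bullet(E,E)&=H^\bullet(U\otimes U)[1]=\bC,\\
\Ext^\bullet(\wedge^2E,\cO)&=\bC[-1],&
\Ext^\bullet(\Sigma^{2,1}E,E)&=H^\bullet(\Sigma^{2,1}U\otimes U)[1]=\bC[-1].
\end{align*}
So in each case there is one non-split extension. For it the connecting map between the
two one-dimensional spaces is non-zero, which gives the stated vanishing.

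If $P$ or $Q$ were split, its embedding in $\Delta_+\otimes\cO(1)$ or
$\Delta_+\otimes E(1)$ would give a non-zero section of $\wedge^2U(1)$ or of
$\Sigma^{2,1}U\otimes E(1)$. Every summand $\Sigma^\lambda E(1)$ of these bundles has
$\lambda_5+\lambda_6\le-2$, that is $a_5+a_6\le-1$. By Borel--Bott--Weil it has no
non-zero section.
\end{proof}

\subsection{Exceptionality of the collection}

\begin{lemma}\label{block}
The block $\cA=(\cO,E,P,Q)$ is an exceptional collection.
\end{lemma}

\begin{proof}
Write $\cA=(F_0,F_1,F_2,F_3)$, so that $F_d\in\cT_d$. For $j\le3$, the bundle
$F_d^\vee\otimes U^{\otimes j}$ has an equivariant filtration with factors
$\Sigma^\mu U$, where $\mu_1\le5$ and $|\mu|\in\{d+j,\,d+j-2\}$. By Lemma
\ref{untwisted}, $\rG$ acts trivially on $\Ext^\bullet(F_d,U^{\otimes j})$, and
\begin{equation}\label{parity}
\Ext^i(F_d,U^{\otimes j})=0\qquad\text{if $d+j$ is odd or if $2i>d+j$.}
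\end{equation}

We claim that $\Ext^\bullet(F_d,\cT_{d-1})=0$ for $d\in[1,3]$. It suffices to test this on
$U^{\otimes j}$ for $j<d$, and parity leaves only $\Ext^\bullet(P,\cO)$ and
$\Ext^\bullet(Q,U)$. The first vanishes by Lemma \ref{extensions}. The second vanishes by
\eqref{taut}, because $\Ext^\bullet(Q,\cO)=0$ by parity and $\Ext^\bullet(Q,E)=0$ by Lemma
\ref{extensions}. This proves the claim, and with it the semiorthogonality of $\cA$.

Now let $d\in\{2,3\}$. The quotient $F_d/F_{d-2}$ is a direct summand of
$E^{\otimes d}$. The claim and \eqref{trade} give equivariant maps
\[
\Ext^i(F_d,F_d)\simeq\Ext^i(F_d,F_d/F_{d-2})\hookrightarrow
\Ext^i(F_d,E^{\otimes d})\simeq\Ext^{i+d}(F_d,U^{\otimes d}).
\]
For $i>0$ the last space is zero by \eqref{parity}. For $i=0$ it is a trivial
$\rG$-module, so every endomorphism of $F_d$ is equivariant. But $F_d$ is a non-split
extension of two non-isomorphic irreducible homogeneous bundles. By Schur's lemma its
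equivariant endomorphisms are scalars.
\end{proof}

A split extension is never exceptional, so Lemmas \ref{extensions} and \ref{block} prove
the first assertion of Theorem \ref{main}.

\begin{proposition}\label{exceptional}
We have
\begin{gather}
\label{AB}\Ext^\bullet(\cB,\cA(-t))=\Ext^\bullet(\cA,\cB(-t))=0
\qquad\text{for }t\in[1,9],\\
\label{QQ}\Ext^\bullet(Q,Q(-1))=0,\qquad\Ext^\bullet(Q,Q(-2))=\bC[-3].
\end{gather}
In particular, the collection $(\cA,\cA(1),\cB(2),\ldots,\cB(9))$ is exceptional.
\end{proposition}

\begin{proof}
The first vanishing in \eqref{AB} follows from Lemma \ref{twisted}\,\ref{tw1}. The second
follows from the first by Serre duality, which exchanges $t$ and $10-t$. As $E$ belongs to
$\cB$, we deduce for $t=1,2$ that
\[
\Ext^\bullet(Q,Q(-t))\simeq\Ext^\bullet(\Sigma^{2,1}E,\Sigma^{2,1}E(-t)).
\]
So \eqref{QQ} is Lemma \ref{twisted}\,\ref{tw2}. Together with Lemma \ref{block}, these
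vanishings give the last statement.
\end{proof}

\section{Mutating the bundle $Q$}\label{section:mutation}

In this section we prove the last assertion of Theorem \ref{main}. The inclusion of
subbundles \eqref{inclusions} defines a homogeneous vector bundle $R$ by
\begin{equation}\label{defR}
0\to Q(-2)\to\Delta_+\otimes E(-1)\to R\to0.
\end{equation}
By \eqref{inclusions} and \eqref{even}, it has a filtration
\begin{equation}\label{factorsR}
R=[\,\wedge^3U,\ \ \wedge^2U\otimes E,\ \ E\,].
\end{equation}

\begin{proposition}\label{mutation}
We have $R\simeq\rL_{\langle\cB\rangle}(Q)[-2]$. In particular $R$ is exceptional.
The bundles $Q$ and $R(1)$ are completely orthogonal.
\end{proposition}

\begin{proof}
By \eqref{AB} the collection $(\cB(-2),\cO(-1),\cA)$ is exceptional. Let $\cC$ be the
subcategory it generates. We first check that $R\in\cC$. The filtrations \eqref{even} and
\eqref{odd}, twisted by $\cO(-2)$, show that $\wedge^2U$ and $\wedge^3U$ lie in $\cC$.
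By \eqref{koszul}, so do $S^2E$ and $S^3E$. Tensoring \eqref{koszul} for $k=2$ with $E$
gives
\[
0\to\wedge^2U\otimes E\to\wedge^2V\otimes E\to V\otimes(S^2E\oplus\wedge^2E)\to
S^3E\oplus\Sigma^{2,1}E\to0,
\]
whence $\wedge^2U\otimes E\in\cC$. So $\cC$ contains all the factors in \eqref{factorsR}.

Next, \eqref{defR}, Lemma \ref{block} and \eqref{AB} give
\[
\Ext^\bullet(R,\cB(-2))=0,\qquad\Ext^\bullet(\cB,R)=0.
\]
By \eqref{factorsR} we have $R^\vee\in\cT_3$, so $\Ext^\bullet(R,\cO(-1))=0$ by Lemma
\ref{twisted}\,\ref{tw3}. These three vanishings place $R$ in the third component of the
semiorthogonal decomposition
\[
\cC=\langle\cB(-2),\ \cO(-1),\ \rL_{\langle\cB\rangle}(Q),\ \cB\rangle.
\]
Hence $R\simeq W^\bullet\otimes\rL_{\langle\cB\rangle}(Q)$ for a graded vector space
$W^\bullet$. Since
$\Ext^\bullet(Q,\rL_{\langle\cB\rangle}(Q))\simeq\Ext^\bullet(Q,Q)=\bC$, we obtain from
\eqref{defR}, \eqref{AB} and \eqref{QQ} that
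\[
W^\bullet\simeq\Ext^\bullet(Q,R)\simeq\Ext^\bullet(Q,Q(-2))[1]=\bC[-2].
\]

Finally, $\Ext^\bullet(R(1),Q)=0$ because $R(1)\in\langle\cA(1)\rangle$. In the other
direction, $R(1)\in\langle Q(-1),E\rangle$ by \eqref{defR}, and both
$\Ext^\bullet(Q,Q(-1))$ and $\Ext^\bullet(Q,E)$ vanish. So $\Ext^\bullet(Q,R(1))=0$.
\end{proof}

\section{Generating all tensor powers}\label{section:powers}

We now consider the subcategory
\[
\cD=\langle\cA,\cA(1),\cB(2),\ldots,\cB(9)\rangle
\]
and show that it contains six consecutive twists of every $\cT_k$. We begin with exterior
powers, symmetric powers and small values of $k$.

\begin{lemma}\label{start}
For all $j\ge0$ we have
\begin{align*}
\wedge^jE(t)&\in\cD\quad\text{for }t\in[0,7],&
S^jE(t)&\in\cD\quad\text{for }t\in[2,9],\\
\cT_2(t)&\subset\cD\quad\text{for }t\in[2,9],&
\cT_3(t)&\subset\cD\quad\text{for }t\in[2,7].
\end{align*}
\end{lemma}

\begin{proof}
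By \eqref{PQ} and \eqref{taut}, the bundles $\cO(t)$, $E(t)$, $\wedge^2E(t)$ and $U(t)$
lie in $\cD$ for $t\in[0,9]$. This settles $\wedge^jE(t)$ for $t\in[0,7]$ and $j\ne3,4$,
and the two missing cases follow from \eqref{odd} and \eqref{even}. Equivalently,
$\wedge^jU(t)\in\cD$ for all $j$ and $t\in[2,9]$. Induction on $j$ using \eqref{koszul}
now gives the statement on $S^jE$, and hence the one on $\cT_2$.

By Proposition \ref{mutation} and \eqref{defR},
\[
Q(t)\in\langle R(t),\cB(t)\rangle\subset\langle Q(t-2),E(t-1),\cB(t)\rangle.
\]
Starting from $Q$ and $Q(1)$, we get $Q(t)\in\cD$, and so $\Sigma^{2,1}E(t)\in\cD$, for
$t\in[0,9]$. This completes the case of $\cT_3$.
\end{proof}

\begin{proposition}\label{powers}
We have $\cT_k(t)\subset\cD$ for all $k\ge0$ and $t\in[2,7]$.
\end{proposition}

\begin{proof}
By Lemma \ref{start} we may assume that $k\ge4$ and, by induction, that
$\cT_{k-1}(t)\subset\cD$ for $t\in[2,7]$. Each half-spin representation yields a rule
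for generating objects.

Let $F\in\cT_{k-3}$ and $t\in[2,5]$, and tensor \eqref{odd} with $F(t)$. By induction,
$F(t+1)$, $E\otimes F(t)$ and $U\otimes F(t+2)$ lie in $\cD$. Hence so does the middle
factor $\wedge^3E\otimes F(t)\simeq\wedge^3U\otimes F(t+2)$. After tensoring with
$F(t+2)$, the Koszul complex \eqref{koszul} joining $\wedge^3U$ to $S^3E$ has its inner
terms in $\cT_{k-1}(t+2)\subset\cD$. Therefore
\begin{equation}\label{rule3}
\wedge^3E\otimes F(t)\in\cD\quad\text{and}\quad S^3E\otimes F(t+2)\in\cD,
\qquad\text{for }F\in\cT_{k-3},\ t\in[2,5].
\end{equation}

Next let $F\in\cT_{k-2}$ and $t\in[2,5]$, and tensor \eqref{even} with $F(t)$. As $F(t)$,
$F(t+1)$ and $F(t+2)$ lie in $\cD$, the object $\wedge^2E\otimes F(t)$ lies in $\cD$ if
and only if $\wedge^2U\otimes F(t+2)$ does. Using \eqref{koszul} as before, we get
\begin{equation}\label{rule2}
\wedge^2E\otimes F(t)\in\cD\iff S^2E\otimes F(t+2)\in\cD,
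\qquad\text{for }F\in\cT_{k-2},\ t\in[2,5].
\end{equation}

Let $\lambda$ be a partition of $k$. We must show that $\Sigma^\lambda E(t)\in\cD$ for
$t\in[2,7]$.

\medskip
\noindent\textit{Case $t=4,5$.}
If $\lambda$ has at least three rows or at least three columns, we conclude by
\eqref{rule3} with $F=E^{\otimes(k-3)}$ and by \eqref{pieri}. As $k\ge4$, the only other
possibility is $k=4$ and $\lambda=(2,2)$. In this case consider
\[
S^2E\otimes\wedge^2E(t+2)=\Sigma^{3,1}E(t+2)\oplus\Sigma^{2,1,1}E(t+2).
\]
The first summand is in $\cD$ by \eqref{rule3} with $F=E$. The second is a summand of
$\wedge^3E\otimes E(t+2)$. By \eqref{odd} this bundle lies in
$\langle\cT_2(t+2),\,E(t+3),\,\cT_2(t+4)\rangle$, which is contained in $\cD$ by Lemma
\ref{start}, since $t+4\le9$. Now \eqref{rule2} with $F=\wedge^2E$ gives
$\wedge^2E\otimes\wedge^2E(t)\in\cD$, and $\Sigma^{2,2}E(t)$ is a summand of this bundle.
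Thus $\cT_k(4)$ and $\cT_k(5)$ are contained in $\cD$.

\medskip
\noindent\textit{Case $t=2,3$.}
Take $F=E^{\otimes(k-2)}$. By the first case $S^2E\otimes F(t+2)\in\cD$, so
$\wedge^2E\otimes F(t)\in\cD$ by \eqref{rule2}. By \eqref{pieri} this covers every
$\lambda$ with at least two rows. The remaining bundle $S^kE(t)$ is in $\cD$ by Lemma
\ref{start}.

\medskip
\noindent\textit{Case $t=6,7$.}
Take the same $F$. By the first case $\wedge^2E\otimes F(t-2)\in\cD$, so
$S^2E\otimes F(t)\in\cD$ by \eqref{rule2}. This covers every $\lambda$ with at least two
columns. The remaining bundle $\wedge^kE(t)$ is in $\cD$ by Lemma \ref{start}.
\end{proof}

\section{Fullness of the collection}\label{section:fullness}

The following statement completes the proof of Theorem \ref{main}.

\begin{theorem}
We have $\cD=\Db(X)$.
\end{theorem}

\begin{proof}
For $m\ge0$, the line bundle $\cO(2m)\simeq(\det E)^{\otimes m}$ is a direct summand of
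$E^{\otimes6m}$. Proposition \ref{powers} with $t=2,3$ thus gives $\cO(n)\in\cD$ for all
$n\ge2$.

The subcategory $\cD$ is admissible by Proposition \ref{exceptional}, so it suffices to
show that any $F\in\Db(X)$ with $\Ext^\bullet(F,\cD)=0$ is zero. Let $\cH^i$ be the
cohomology sheaves of the derived dual $F^\vee$. For $n\gg0$, all the sheaves $\cH^i(n)$
are globally generated and have no higher cohomology. Hence
\[
H^0(X,\cH^i(n))\simeq H^i(X,F^\vee(n))\simeq\Ext^i(F,\cO(n))=0.
\]
So every $\cH^i$ vanishes, and $F=0$.
\end{proof}

\begin{thebibliography}{SvdK}

\bibitem[Be]{Be}
A.~Beilinson, \emph{Coherent sheaves on $\mathbb P^n$ and problems of linear algebra},
Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BFS]{BFS}
V.~Benedetti, D.~Faenzi and M.~Smirnov, \emph{Derived category of the spinor 15-fold},
arXiv:2310.01090.

\bibitem[Bon]{Bon}
A.~Bondal, \emph{Representations of associative algebras and coherent sheaves},
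Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem[Bot]{Bott}
R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. (2) \textbf{66} (1957),
203--248.

\bibitem[DR]{DR}
I.~Dimitrov and M.~Roth, \emph{Cup products of line bundles on homogeneous varieties and
generalized PRV components of multiplicity one}, Algebra Number Theory \textbf{11} (2017),
767--815.

\bibitem[Fo19]{Fo19}
A.~Fonarev, \emph{Full exceptional collections on Lagrangian Grassmannians},
arXiv:1911.08968.

\bibitem[Fo24]{Fo24}
A.~Fonarev, \emph{Derived categories of Grassmannians: a survey}, arXiv:2407.07455.

\bibitem[GN]{GN}
L.~Guseva and A.~Novikov, \emph{Full exceptional collections on the isotropic
Grassmannians}, arXiv:2505.13005.

\bibitem[Ka]{Ka}
M.~Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous
spaces}, Invent. Math. \textbf{92} (1988), 479--508.

\bibitem[Ku07]{Ku07}
A.~Kuznetsov, \emph{Homological projective duality}, Publ. Math. Inst. Hautes \'Etudes
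Sci. \textbf{105} (2007), 157--220.

\bibitem[Ku08]{Ku08}
A.~Kuznetsov, \emph{Exceptional collections for Grassmannians of isotropic lines},
Proc. Lond. Math. Soc. (3) \textbf{97} (2008), 155--182.

\bibitem[KP]{KP}
A.~Kuznetsov and A.~Polishchuk, \emph{Exceptional collections on isotropic Grassmannians},
J. Eur. Math. Soc. \textbf{18} (2016), 507--574.

\bibitem[KS20]{KS20}
A.~Kuznetsov and M.~Smirnov, \emph{On residual categories for Grassmannians},
Proc. Lond. Math. Soc. (3) \textbf{120} (2020), 617--641.

\bibitem[KS21]{KS21}
A.~Kuznetsov and M.~Smirnov, \emph{Residual categories for (co)adjoint Grassmannians in
classical types}, Compos. Math. \textbf{157} (2021), 1172--1206.

\bibitem[MR]{MR}
R.~Moschetti and M.~Rampazzo, \emph{Fullness of the Kuznetsov--Polishchuk exceptional
collection for the spinor tenfold}, arXiv:2306.10986.

\bibitem[SvdK]{SvdK}
A.~Samokhin and W.~van der Kallen, \emph{Highest weight category structures on $rep(B)$
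and full exceptional collections on generalized flag varieties over $\mathbb Z$},
arXiv:2407.13653.

\end{thebibliography}

\end{document}
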